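\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ta}{\widetilde{a}}

\title{Colored Subpaths and Forbidden Sets on Arbitrary Maximal Dyck Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burcroff proved that colored Dyck subpaths and compatible pairs are in bijection on the paths of skew-symmetric rank $2$ cluster variables, and she deduced a quantum expansion formula. We define colored subpaths on every maximal Dyck path, in every rank $2$ type, and determine exactly when the bijection holds. It holds for the cluster monomials and for the imaginary roots whose Weyl group orbit contains a vector with a coordinate equal to $1$, and in no other case. In this range we count the minimal incompatible edge sets exactly, and we obtain a colored subpath formula for the quantum greedy element. In wild type, the number of these sets grows exponentially along every imaginary ray. On every path, we show that Rupel's quantum weight yields an element of a universally positive basis once compatibility is no longer tested around the end of the path.
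\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A rank $2$ cluster algebra $\calA(b,c)$, in the sense of Fomin and Zelevinsky \cite{FZ}, depends only on two positive integers. Its Laurent expansions can be read from lattice paths in two ways. Lee and Schiffler \cite{LS} expanded the cluster variables of $\calA(r,r)$ over collections of \emph{colored subpaths} of a maximal Dyck path, and Rupel \cite{Rup} extended their model to the cluster variables of $\calA(b,c)$. Lee, Li, and Zelevinsky \cite{LLZ} used \emph{compatible pairs} of edge sets instead. Their formula applies to every maximal Dyck path and produces the whole \emph{greedy basis}.

Lin \cite{Lin} proposed a map from the first kind of object to the second. Burcroff \cite{Bur} proved that it is a bijection for the cluster variables of $\calA(r,r)$. Combining it with Rupel's weight on compatible pairs \cite{Rup2}, she obtained a colored subpath formula for the quantum cluster variables. She then asked whether compatibility has a similarly short description on other maximal Dyck paths, and which further quantum greedy elements admit a weighting like Rupel's.

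There is an obstruction to the second question. Lee, Li, Rupel, and Zelevinsky \cite{LLRZ} found that quantum greedy elements can have negative coefficients, for instance when $(b,c)=(2,3)$. Tang \cite{Tang}, building on Davison and Mandel \cite{DM}, proved that this does not happen when one of $b,c$ divides the other. His argument is geometric and does not give a weight. Burcroff and Lee \cite{BL} gave explicit weights for all greedy elements when $b=c=2$, and they studied the cluster monomials for $b=c\geq 3$.

In this work we find the exact range of Burcroff's bijection, for all $b,c$ and all maximal Dyck paths. It contains every cluster monomial and, when $bc\geq5$, infinitely many imaginary roots. We describe the minimal incompatible pairs on an arbitrary path. Their number shows that no other choice of colors could work for large multiples of an imaginary root in wild type. On the quantum side, we attach a positive element of the algebra to every maximal Dyck path. These elements form a basis together with the cluster monomials, and they agree with the quantum greedy elements precisely in the range of the bijection.

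Two of our tools come from earlier work. The bracket words of Section~\ref{sec: forbidden} recast the remote shadows of \cite[Section 3]{LLZ}, and the ordered products that we attach to a path are conjugates of the non-commutative weights in \cite{Rup2}.

Section~\ref{sec: results} states the results, and Section~\ref{sec: prelims} collects facts about paths and greedy bases. Section~\ref{sec: forbidden} studies minimal incompatible pairs and their behavior under mutation. We prove the bijection theorem in Section~\ref{sec: bijection} and the quantum formulas in Section~\ref{sec: quantum}. Section~\ref{sec: further} records what we leave undecided.

\section{Statement of Results}\label{sec: results}

Fix positive integers $b,c$. Let $r_m=b$ for odd $m$ and $r_m=c$ for even $m$. The algebra $\calA(b,c)$ is generated by the cluster variables $X_m$, which satisfy $X_{m+1}X_{m-1}=X_m^{r_m}+1$. We write $\N=\{0,1,2,\dots\}$. Unless we say otherwise, $a=(a_1,a_2)$ is a nonzero vector in $\N^2$. Set
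\[
Q(a)=ca_1^2-bc\,a_1a_2+ba_2^2,\qquad s_1(a)=(ba_2-a_1,\,a_2),\qquad s_2(a)=(a_1,\,ca_1-a_2).
\]

\begin{defn}
A vector in $\Z^2$ is \emph{imaginary} if its coordinates are positive and $Q\leq0$ on it. We call $a$ \emph{elementary} if it is not imaginary, or if its orbit under $s_1$ and $s_2$ contains a vector with a coordinate equal to $1$.
\end{defn}

The vectors that are not imaginary are the denominator vectors of cluster monomials. For $b=c$, the imaginary elementary vectors include the dimension vectors of the regular ``truncated preprojective'' representations of Rupel and Weist \cite{RW}.

Let $\calP(a)$ be the maximal Dyck path, that is, the highest north-east lattice path from $(0,0)$ to $a$ that stays weakly below the diagonal. Its horizontal edges are $\eta_1,\dots,\eta_{a_1}$ and its vertical edges are $\nu_1,\dots,\nu_{a_2}$, in order. A subpath $U$ has $|U|_1$ horizontal and $|U|_2$ vertical edges. We write $[\eta,\nu]$ for the subpath with first edge $\eta$ and last edge $\nu$. If $\nu$ precedes $\eta$, this subpath runs to the end of $\calP(a)$ and resumes at the origin, and we say that it \emph{wraps}. A \emph{pair} $S=(S_1,S_2)$ consists of a set of horizontal edges and a set of vertical edges, which we call \emph{marked}.

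\begin{defn}\label{def: conflict}
A \emph{conflict} of $S$ is an element $(\eta,\nu)\in S_1\times S_2$ such that
\begin{enumerate}
\item[(C1)] $c\,|U\cap S_1|>|U|_2$ for every nonempty proper prefix $U$ of $[\eta,\nu]$, and
\item[(C2)] $b\,|U\cap S_2|>|U|_1$ for every nonempty proper suffix $U$ of $[\eta,\nu]$.
\end{enumerate}
The pair is \emph{compatible} if it has no conflict, and \emph{open-compatible} if all of its conflicts wrap. A \emph{forbidden set} is an incompatible pair that is minimal under inclusion.
\end{defn}

The difference of the two sides of (C1), or of (C2), is positive on the first edge and drops by at most $1$ with each further edge. So this is the compatibility of \cite{LLZ}, where equality is required for some $U$. We write $X[a]$ for the greedy element with denominator vector $a$.

We define colors when $a_1\leq ba_2$. Otherwise $a_2\leq ca_1$, and the two directions can be interchanged. Let $p_0$ be the origin and $p_j$ the top of $\nu_j$. For $i<k$, let $\gamma(i,k)$ be the subpath from $p_i$ to $p_k$.

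\begin{defn}\label{def: colors}
For $e,f\geq1$, let $U_i(e,f)$ be the subpath that ends at $p_{i+f}$ and starts with the $e$-th horizontal edge before $p_i$, counting backward without wrapping. Call $(e,f)$ \emph{critical at $p_i$} if this subpath exists and
\[
|U_i(e,f)|_1\leq bf,\qquad |U_i(e,f)|_2\leq ce.
\]
If some $(e,f)$ is critical at $p_i$, there is a least one $(e_i,f_i)$ in the componentwise order (Lemma~\ref{lem: critical}). The subpath $\gamma(i,k)$ is \emph{brown} if $(e_i,f_i)$ exists and $k-i\geq f_i$. Otherwise it is \emph{blue}.
\end{defn}

\begin{defn}\label{def: collections}
A \emph{collection} $\beta$ consists of subpaths $\gamma(i,k)$, no two of which share a vertex, together with some single horizontal edges lying outside them. It belongs to $\calF(a)$ if, for each brown $\gamma(i,k)\in\beta$, at least one of the last $e_i$ horizontal edges before $p_i$ is covered by $\beta$. Let $\Phi(\beta)=(S_1,S_2)$, where $S_1$ is the set of horizontal edges that $\beta$ does not cover and $S_2$ is the set of vertical edges that it does cover.
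\end{defn}

\begin{thm}\label{thm: bijection}
Let $b,c\geq1$ and $a_1\leq ba_2$. The map $\Phi$ is injective on $\calF(a)$, and its image contains every compatible pair on $\calP(a)$. It is a bijection onto the compatible pairs if and only if $a$ is elementary.
\end{thm}

In \cite{Bur}, collections are drawn on the path obtained by merging each vertical edge with the horizontal edge before it. After this change of picture, $\Phi$ is Lin's map. For a cluster variable of $\calA(r,r)$, Burcroff's collections and ours have the same image under $\Phi$, so they coincide.

The next theorem concerns all maximal Dyck paths.

\begin{thm}\label{thm: forbidden}
Let $b,c\geq1$.
\begin{enumerate}
\item A forbidden set $K=(K_1,K_2)$ on $\calP(a)$ has exactly one conflict $(\eta,\nu)$. All of its edges lie on $U_K=[\eta,\nu]$, and $|K_1|=\lceil |U_K|_2/c\rceil$ and $|K_2|=\lceil |U_K|_1/b\rceil$.
\item Summing over all families $\calK$ of forbidden sets whose subpaths $U_K$ are edge-disjoint, we have
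\[
X[a]=X_3^{a_1}X_0^{a_2}\sum_{\calK}(-1)^{|\calK|}\prod_{K\in\calK}\frac{X_1^{\,b|K_2|-|U_K|_1}\,X_2^{\,c|K_1|-|U_K|_2}}{X_3^{\,|U_K|_1}\,X_0^{\,|U_K|_2}}\,.
\]
\item If $a$ is elementary, there are exactly $a_1+a_2-d$ forbidden sets. Here $d=1$ if $a$ is imaginary, and $d=\alpha+\alpha'$ if $X[a]$ is the cluster monomial $X_m^{\alpha}X_{m+1}^{\alpha'}$.
\item If $a$ is imaginary and $M=\left\lfloor \frac{1}{2c}\left(\frac{|Q(a)|}{bca_1}-1\right)\right\rfloor$ is positive, there are at least $2^M$ forbidden sets.
\end{enumerate}
\end{thm}

When $bc\geq5$, the form $Q$ has no nonzero integer root. The number of forbidden sets on $\calP(na)$ is then linear in $n$ if $a$ is not imaginary, and exponential in $n$ if it is. A valid condition of the kind in Definition~\ref{def: collections} rules out at most one forbidden set. Hence, in the exponential case, no coloring rule with one such condition per subpath describes compatibility for large $n$.

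We turn to the quantum cluster algebra $\calA_q(b,c)$. It is generated over $\Z[q^{\pm1}]$ by elements $Z_m$ with
\[
Z_mZ_{m+1}=q^2Z_{m+1}Z_m,\qquad Z_{m+1}Z_{m-1}=q^{-r_m}Z_m^{r_m}+1.
\]
Put $Z^{(i,j)}=q^{-ij}Z_1^iZ_2^j$, and let $Z[a]$ denote the quantum greedy element. An element is \emph{universally positive} if its Laurent coefficients in every cluster lie in $\N[q^{\pm1}]$. The following statistic is Rupel's weight, shifted so that it vanishes on the empty pair.

\begin{defn}\label{def: weight}
Let $n_+$ (resp., $n_-$) be the number of $(\eta,\nu)\in S_1\times S_2$ with $\eta$ after (resp., before) $\nu$. Set
\[
\omega(S)=c\sum_{\eta_i\in S_1}(a_1+1-2i)+b\sum_{\nu_j\in S_2}(2j-1-a_2)+bc\,(n_+-n_-)
\]
and
\[
\Lambda[a]=\sum_{S\text{ open-compatible}}q^{\omega(S)}Z^{(b|S_2|-a_1,\;c|S_1|-a_2)}.
\]
For $a=0$ and for $a\in\Z^2\setminus\N^2$, let $\Lambda[a]$ be the cluster monomial $Z[a]$.
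\end{defn}

\begin{thm}\label{thm: quantum}
Let $b,c\geq1$.
\begin{enumerate}
\item The elements $\Lambda[a]$, $a\in\Z^2$, form a $\Z[q^{\pm1}]$-basis of $\calA_q(b,c)$. This basis contains the cluster monomials, does not depend on the initial cluster, and consists of universally positive elements.
\item For nonzero $a\in\N^2$, we have $\Lambda[a]=Z[a]$ if and only if $a$ is elementary.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: colored quantum}
Let $a$ be elementary with $a_1\leq ba_2$. Then $Z[a]$ is universally positive, and
\[
Z[a]=\sum_{\beta\in\calF(a)}q^{\omega(\beta)}Z^{(b|\beta|_2-a_1,\;c(a_1-|\beta|_1)-a_2)}.
\]
Here $|\beta|_1$ and $|\beta|_2$ count the horizontal and vertical edges covered by $\beta$, and
\[
\omega(\beta)=c\sum_{\eta_i\text{ uncovered}}(a_1+1-2i)+b\sum_{\gamma=\gamma(i,k)\in\beta}(k-i)\bigl(k+i-a_2+c\,u(\gamma)\bigr),
\]
where $u(\gamma)$ is the number of uncovered horizontal edges after $\gamma$ minus the number before it.
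\end{cor}

\begin{exmp}
Let $(b,c)=(2,3)$. The vector $(3,2)$ is imaginary, and it is elementary because $s_1(3,2)=(1,2)$. Its path is $\eta_1\eta_2\nu_1\eta_3\nu_2$. The only brown subpath is $\gamma(1,2)$, with $(e_1,f_1)=(1,1)$. The pairs $(\{\eta_3\},\{\nu_1\})$ and $(\{\eta_1\},\{\nu_2\})$ give the coefficient $q^{-2}+q^2$ of $Z^{(-1,1)}$ in $Z[3,2]$.

The vector $(3,4)$ is not elementary. The coefficient of $Z^{(1,-1)}$ in $Z[3,4]$ is $q^2-1+q^{-2}$ by \cite[Section 3]{LLRZ}. In $\Lambda[3,4]$ it is $q^2+q^{-2}$, coming from $(\{\eta_1\},\{\nu_3,\nu_4\})$ and $(\{\eta_3\},\{\nu_1,\nu_2\})$. The second of these pairs has a wrapping conflict.
\end{exmp}

\section{Preliminaries}\label{sec: prelims}

We write paths as words in $h$ (east) and $v$ (north). In $\calP(a)$, the edge $\nu_j$ is preceded by $\lceil ja_1/a_2\rceil$ horizontal edges, and $\eta_i$ is preceded by $\lfloor (i-1)a_2/a_1\rfloor$ vertical edges. For $a_2\geq1$ we therefore have
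\[
\calP(a)=h^{k_1}v\,h^{k_2}v\cdots h^{k_{a_2}}v,\qquad \lfloor a_1/a_2\rfloor\leq k_j\leq\lceil a_1/a_2\rceil .
\]
We call the factors $h^{k_j}v$ the \emph{blocks}. Reversing the word and interchanging $h$ with $v$ turns $\calP(a_1,a_2)$ into $\calP(a_2,a_1)$. If we also interchange $b$ with $c$, conflicts and wrapping are preserved. We call this symmetry \emph{transposition}.

Suppose that $a_1\leq ba_2$, so that every $k_j\leq b$. Let $\ta=(a_2,\,ba_2-a_1)$, and regard it as a vector for the exponents $(c,b)$ in place of $(b,c)$. Since $jb-\lceil ja_1/a_2\rceil=\lfloor j\ta_2/\ta_1\rfloor$, we have
\begin{equation}\label{eq: step}
\calP(\ta)=hv^{b-k_1}\,hv^{b-k_2}\cdots hv^{b-k_{a_2}}.
\end{equation}
We call the passage from $a$ to $\ta$ a \emph{step}. A step can be taken backward from $a$ exactly when $a_2\leq ca_1$. Up to transposition, a forward step is $s_1$ and a backward step is $s_2$.

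\begin{lem}\label{lem: reduction}
Steps preserve $Q(a)$, $\gcd(a_1,a_2)$, and the property of being elementary. From an imaginary vector one can step in both directions. A vector that is not imaginary is joined by steps to one with
\begin{equation}\label{eq: outer}
a_1\geq ba_2\quad\text{or}\quad a_2\geq ca_1,
\end{equation}
and an imaginary vector is joined by steps to one with
\begin{equation}\label{eq: inner}
2a_1\leq ba_2\quad\text{and}\quad 2a_2\leq ca_1.
\end{equation}
In both conditions, $b$ and $c$ denote the exponents of the vector reached.
\end{lem}
\begin{proof}
The invariance of $Q$ and of the greatest common divisor is a direct computation. Since $Q(a)=ca_1(a_1-ba_2)+ba_2^2$, and symmetrically, condition \eqref{eq: outer} implies $Q(a)>0$. So both steps are available from an imaginary vector, and its orbit under $s_1,s_2$ is its class under steps, up to transposition. This proves the first two sentences.

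Since $2Q(a)=ca_1(2a_1-ba_2)+ba_2(2a_2-ca_1)$, condition \eqref{eq: inner} implies $Q(a)\leq0$. If neither condition holds, both steps are available and one of them lowers $a_1+a_2$.
\end{proof}

An element is \emph{pointed at $a$} if it equals $Z^{(-a_1,-a_2)}$ plus a combination of the monomials $Z^{(bi-a_1,\,cj-a_2)}$ with $(i,j)\in\N^2\setminus\{0\}$. We use the same term at $q=1$. We will need the following known results.

\begin{enumerate}
\item[(F1)] The greedy elements $X[a]$, $a\in\Z^2$, form a basis of $\calA(b,c)$ that does not depend on the initial cluster. The element $X[a]$ is pointed at $a$, and for $a\in\N^2$ it equals $X_1^{-a_1}X_2^{-a_2}\sum_S X_1^{b|S_2|}X_2^{c|S_1|}$, summed over compatible pairs \cite[Theorems 1.7 and 1.11]{LLZ}.
\item[(F2)] The algebra $\calA_q(b,c)$ consists of the elements that are Laurent in every cluster \cite{BZ} (see \cite[Section 2]{LLRZ}).
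\item[(F3)] The elements $Z[a]$, $a\in\Z^2$, form a bar-invariant basis of $\calA_q(b,c)$ that does not depend on the initial cluster. The element $Z[a]$ is pointed at $a$ and specializes to $X[a]$. Those with $a$ not imaginary are exactly the cluster monomials \cite{LLRZ,LLRZ2}.
\item[(F4)] If an element of $\calA_q(b,c)$ is pointed at $a$, has coefficients in $\N[q^{\pm1}]$, and specializes to $X[a]$, then it equals $Z[a]$. This follows from the support characterization \cite[Proposition 3.7]{LLRZ2}, and it is stated in this form in \cite[Lemma 6.1]{Tang}.
\end{enumerate}

\section{Forbidden Sets and Mutation}\label{sec: forbidden}

\subsection{The Structure of Forbidden Sets}

Whether $(\eta,\nu)$ is a conflict depends only on the marks on $[\eta,\nu]$, and a conflict persists when more edges are marked. Condition (C1) is inherited when $[\eta,\nu]$ is shortened at its end, and (C2) is inherited when it is shortened at its start.

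Call a subpath $U$ \emph{closed} if $c\,|U\cap S_1|=|U|_2$. If (C1) fails for $(\eta,\nu)$, then some nonempty proper prefix of $[\eta,\nu]$ is closed.

\begin{obs}\label{obs: cover}
Suppose that each marked horizontal edge of $U$ is the first edge of a closed subpath of $U$. Then $c\,|U\cap S_1|\leq|U|_2$. To see this, take the closed subpath that starts at the first marked horizontal edge, then the one that starts at the first marked horizontal edge beyond it, and so on. These subpaths are disjoint and contain $U\cap S_1$.
\end{obs}

\begin{lem}\label{lem: minimal}
Let $(\eta,\nu)$ be a conflict of $S$, and let $U=[\eta,\nu]$. Suppose that no other conflict consists of two edges of $U$ with the horizontal one coming first along $U$. Then the restriction $K$ of $S$ to $U$ is a forbidden set, and $(\eta,\nu)$ is its only conflict. Moreover, $|K_1|=\lceil|U|_2/c\rceil$ and $|K_2|=\lceil|U|_1/b\rceil$.
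\end{lem}
\begin{proof}
Let $\eta'\in K_1$ with $\eta'\neq\eta$. Then (C2) holds for $(\eta',\nu)$, so (C1) fails. Hence $\eta'$ starts a closed subpath that ends before $\nu$. This has two consequences.

First, $\eta'$ lies in no conflict of $K$ whose subpath continues past $\nu$. So $(\eta,\nu)$ is the only conflict of $K$.

Second, Observation~\ref{obs: cover} applies to $U$ with its first and last edges removed, and it gives $c(|K_1|-1)\leq|U|_2-1$. On the other hand, (C1) for the longest proper prefix gives $c|K_1|\geq|U|_2$. This determines $|K_1|$, and transposition determines $|K_2|$.

A conflict of a subpair $K'\subseteq K$ must be $(\eta,\nu)$. It forces $c|K'_1|\geq|U|_2$ and $b|K'_2|\geq|U|_1$, and so $K'=K$.
\end{proof}

Say that $S$ \emph{displays} a forbidden set $K$ if the restriction of $S$ to $U_K$ is $K$.

\begin{proof}[Proof of Theorem~\ref{thm: forbidden}, parts (1) and (2)]
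A conflict with a shortest subpath satisfies the hypothesis of Lemma~\ref{lem: minimal}. Applying this to a forbidden set proves (1). It also shows that every incompatible pair displays a forbidden set. Choosing a shortest non-wrapping conflict instead, we see that every pair that is not open-compatible displays a non-wrapping forbidden set.

Suppose that $S$ displays $K$ and $K'$, and that $U_K=[\eta,\nu]$ and $U_{K'}=[\eta',\nu']$ share an edge. One of these subpaths starts inside the other, so we may assume that $\eta'$ lies on $U_K$. Travel forward from $\eta'$. If we reach $\nu'$ no later than $\nu$, then $(\eta',\nu')$ is a conflict of $K$, and so $K=K'$. Otherwise $(\eta',\nu)$ inherits (C1) from $U_{K'}$ and (C2) from $U_K$. It is then a second conflict of $K'$, which is impossible.

Thus the forbidden sets displayed by any one pair have edge-disjoint subpaths. Apply inclusion-exclusion to the sum in (F1). For a fixed family $\calK$, the edges outside the subpaths $U_K$ are unconstrained. Each horizontal one contributes $(1+X_2^c)/X_1=X_3$, and each vertical one contributes $(1+X_1^b)/X_2=X_0$. This proves (2).
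\end{proof}

The next proof perturbs one of the extremal pairs of \cite{LLZ2}.

\begin{proof}[Proof of Theorem~\ref{thm: forbidden}, part (4)]
Since $a$ is imaginary, $a_1<ba_2$ and $a_2<ca_1$. Put
\[
D=\frac{|Q(a)|}{bca_1}=a_2-\frac{a_1}{b}-\frac{a_2^2}{ca_1},\qquad i_0=\lceil a_2/c\rceil,\qquad j_0=\lceil a_1/b\rceil .
\]
Then $2cM\leq D-1$. Also $D<\frac{a_2}{a_1}\left(a_1-\frac{a_2}{c}\right)<c\left(a_1-\frac{a_2}{c}\right)$, so $i_0+M\leq a_1$. Let $S_2$ consist of the last $j_0$ vertical edges, and let $S_1=\{\eta_1,\dots,\eta_{i_0}\}\cup T$, where $T$ is any subset of $\{\eta_{i_0+1},\dots,\eta_{i_0+M}\}$.

We claim that $(\eta_1,\nu_{a_2})$ is a conflict. A prefix with $1\leq i\leq i_0$ horizontal edges has at most $ia_2/a_1<ci$ vertical edges. Any longer proper prefix has fewer than $a_2\leq ci_0$ vertical edges. This proves (C1), and (C2) follows by the transposed argument. Hence $S$ displays a non-wrapping forbidden set $K$.

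Fewer than $(a_2/c+M)a_2/a_1\leq a_2^2/(ca_1)+cM$ vertical edges precede $\eta_{i_0+M}$. More than $a_2-a_1/b-1$ vertical edges precede the first edge of $S_2$. So more than $D-1-cM\geq cM$ vertical edges lie between these two edges. By (C1), the first edge of $U_K$ cannot belong to $T$. Thus $U_K$ contains all of $\eta_{i_0+1},\dots,\eta_{i_0+M}$, and $K$ determines $T$. The $2^M$ choices of $T$ give distinct forbidden sets.
\end{proof}

\subsection{Bracket Words}

In this subsection $a_1\leq ba_2$ and $n=a_2$. We encode pairs on $\calP(a)$ and on $\calP(\ta)$ by the same objects. For $J\subseteq\{1,\dots,n\}$, form the word
\[
B_J=F_1\mid F_2\mid\cdots\mid F_n ,
\]
where $F_j$ consists of $k_j$ opening brackets if $j\notin J$, and of $b-k_j$ closing brackets if $j\in J$. Match the brackets in the usual way, ignoring the bars. A matched opening and closing bracket form an \emph{arc}, and some brackets may remain unmatched. A set $E$ of arcs is \emph{good} if every $\pi\in E$ satisfies
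\[
c\cdot\#\{\pi'\in E:\pi'=\pi\text{ or }\pi'\text{ is nested in }\pi\}\ \leq\ \#\{\text{bars inside }\pi\}.
\]

For a pair on $\calP(a)$, let $J$ index the marked vertical edges. The opening brackets are then the horizontal edges of the blocks $j\notin J$, and the bars are $\nu_1,\dots,\nu_{n-1}$.

For a pair on $\calP(\ta)$, let $J$ index the \emph{unmarked} horizontal edges. The closing brackets are then the vertical edges of the factors $j\in J$ in \eqref{eq: step}, and the bars are the horizontal edges other than the first.

\begin{lem}\label{lem: brackets}
Let $S$ be a pair on $\calP(a)$.
\begin{enumerate}
\item Let $\eta\in S_1$ be an opening bracket. If it is unmatched, then (C2) holds for no $\nu\in S_2$ after $\eta$. If its partner lies in $F_{j'}$, then $\nu_{j'}$ is the first $\nu\in S_2$ after $\eta$ for which (C2) holds.
\item The pair $S$ is open-compatible if and only if every edge of $S_1$ is an opening bracket and the arcs with a marked opening bracket form a good set.
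\end{enumerate}
The transposed statements hold on $\calP(\ta)$. In particular, a pair on $\calP(\ta)$ is open-compatible if and only if every marked vertical edge is a closing bracket and the arcs with a marked closing bracket form a good set.
\end{lem}
\begin{proof}
Start a walk at height $0$ just after $\eta$. Add $1$ for each horizontal edge and subtract $b$ for each marked vertical edge. Condition (C2) for $(\eta,\nu)$ says that the height at the top of $\nu$ is smaller than every earlier height. This first happens when the walk first becomes negative. Across a block, the walk changes by the number of opening brackets minus the number of closing brackets. So it first becomes negative in the block containing the partner of $\eta$. This proves (1).

Since $k_j\leq b$, a marked horizontal edge in a block $j\in J$ conflicts with $\nu_j$. Assume that there is no such edge, and let $E$ be the set of arcs in (2). By (1), and because (C1) is inherited, a marked $\eta$ lies in a non-wrapping conflict exactly when it opens an arc $\pi$, closed in some $F_{j'}$, and (C1) holds for $(\eta,\nu_{j'})$.

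Let $U_\pi$ be $[\eta,\nu_{j'}]$ without its last edge. The vertical edges of $U_\pi$ are the bars inside $\pi$. Its marked horizontal edges open the arcs of $E$ that are equal to or nested in $\pi$. If $E$ is good, then (C1) fails at the prefix $U_\pi$ for every $\pi\in E$. Conversely, suppose that (C1) fails for every $\pi\in E$. Then each marked horizontal edge of $U_\pi$ starts a closed subpath of $U_\pi$, and Observation~\ref{obs: cover} shows that $E$ is good.

Transposing \eqref{eq: step} gives the blocks $h^{b-k_j}v$ in reverse order, with exponents $(b,c)$. The bracket word of the transposed pair is the mirror image of $B_J$. This gives the last assertion.
\end{proof}

Call a non-wrapping forbidden set $K$ \emph{split} if $U_K$ has a vertex $p$ such that $K$ consists of the horizontal edges of $U_K$ before $p$ and the vertical edges of $U_K$ after $p$. If $|U_K|_2=1$ or $|U_K|_1=1$, then $K$ has only two edges and is split. Let $N(a)$ be the number of non-wrapping forbidden sets on $\calP(a)$.

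\begin{lem}\label{lem: mutate forbidden}
The non-wrapping forbidden sets on $\calP(a)$ with $|U_K|_2\geq2$ are in bijection with those on $\calP(\ta)$ with $|U_K|_1\geq2$, and the bijection preserves being split. Consequently, steps preserve both the number $N(a)-a_1-a_2$ and the property that every non-wrapping forbidden set is split.
\end{lem}
\begin{proof}
We show that both families are parametrized by the following data:
\begin{itemize}
\item indices $j<j'$ and a set $J\subseteq\{j+1,\dots,j'\}$ containing $j'$;
\item an arc $\pi$ of $F_j\mid\cdots\mid F_{j'}$ that opens in $F_j$ and closes in $F_{j'}$;
\item a set $E$ consisting of $\pi$ and some arcs nested in $\pi$, such that $E\setminus\{\pi\}$ is good and $E$ is not.
\end{itemize}

Let $K$ be a forbidden set on $\calP(a)$ with conflict $(\eta,\nu_{j'})$, where $\eta$ lies in block $j<j'$. Let $J$ index $K_2$. As $K$ has no other conflict, every edge of $K_1$ is an opening bracket. By Lemma~\ref{lem: brackets}(1), the arc $\pi$ opened by $\eta$ closes in $F_{j'}$. Let $E$ be the set of arcs opened by $K_1$. Since $K$ is not open-compatible while $K\setminus\{\eta\}$ is, Lemma~\ref{lem: brackets}(2) gives the last condition.

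Conversely, given the data, mark the edges $\nu_i$ with $i\in J$ and the opening brackets of $E$. Let $\eta$ open $\pi$. By Lemma~\ref{lem: brackets}(2), there is a non-wrapping conflict, and every such conflict involves $\eta$. By Lemma~\ref{lem: brackets}(1), it must be $(\eta,\nu_{j'})$. So this pair is a forbidden set by Lemma~\ref{lem: minimal}.

The transposed argument gives the same parametrization on $\calP(\ta)$. There one marks the horizontal edges indexed by $\{j,\dots,j'\}\setminus J$ and the closing brackets of $E$. On either path, the forbidden set is split exactly when $J$ is a final segment of $\{j,\dots,j'\}$ and $E$ contains every arc nested in $\pi$. This proves the first claim.

The remaining non-wrapping forbidden sets are split. On $\calP(a)$ there is one for each horizontal edge, and on $\calP(\ta)$ there is one for each vertical edge. Hence $N(a)-a_1=N(\ta)-\ta_2$, and we also have $a_2=\ta_1$.
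\end{proof}

\subsection{Ordered Products}

Let $x,y$ be nonzero elements of a division ring with $xy=q^2yx$, where $q$ is central. Give each edge a value as follows:
\[
\begin{array}{c|cc}
 & \text{unmarked} & \text{marked}\\ \hline
\text{horizontal} & x^{-1} & x^{-1}y^c\\
\text{vertical} & y^{-1} & x^by^{-1}
\end{array}
\]
Let $L_a(x,y)$ be the sum, over all open-compatible pairs on $\calP(a)$, of the product of these values along the path. Set $A=x^{-1}(1+y^c)$, and assume that $A\neq0$.

\begin{lem}\label{lem: covariance}
If $a_1\leq ba_2$, then $L_a(x,y)=L_{\ta}(y,q^2A)$, where the right side uses the exponents $(c,b)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem: brackets}, both $L_a(x,y)$ and $L_{\ta}(y,A)$ are sums over a set $J$ and a good set $E$ of arcs of $B_J$, with the unmatched brackets marked freely. We compare the terms.

On $\calP(a)$, the horizontal edges and the vertical edge of a block $j\in J$ multiply to $x^{b-k_j}y^{-1}$. So each closing bracket has value $x$, and each bar has value $y^{-1}$. An unmatched opening bracket sums to $A$. There is one more factor $y^{-1}$ at the right end.

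On $\calP(\ta)$, the edges of a factor $j\notin J$ multiply to $y^{-1}A^{k_j}$. So each opening bracket has value $A$, and each bar has value $y^{-1}$. An unmatched closing bracket sums to $(1+y^c)A^{-1}=x$. There is one more factor $y^{-1}$ at the left end.

It remains to compare arcs. By induction on nesting, the content of an arc $\pi$ has the same value $z$ on both paths, and $z$ is a power of $q$ times a power of $y$. Let $\delta=1$ if $\pi\in E$ and $\delta=0$ otherwise. The arc has value $x^{-1}y^{c\delta}zx$ on $\calP(a)$ and value $Azy^{c\delta}A^{-1}$ on $\calP(\ta)$. These agree because $1+y^c$ commutes with $y$, and the common value is again a power of $q$ times a power of $y$.

Hence $L_a(x,y)=y\,L_{\ta}(y,A)\,y^{-1}$. Finally, $yAy^{-1}=q^2A$.
\end{proof}

\begin{lem}\label{lem: base}
If $a_1\geq ba_2$, then the subpath of every conflict has exactly one vertical edge, and $N(a)=ba_2$. Moreover, $L_a(x,y)$ is a product, in some order, of $a_1-ba_2$ factors $A$ and $a_2$ factors $(1+A^b)y^{-1}$.
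\end{lem}
\begin{proof}
The case $a_2=0$ is clear. Otherwise every $k_j\geq b$. A subpath $[\eta,\nu]$ with two vertical edges then has the proper suffix $h^bv$, which violates (C2). So the possible conflicts join $\nu_j$ to one of the last $b$ horizontal edges of its block. The blocks are therefore independent, and block $j$ contributes $A^{k_j}y^{-1}+A^{k_j-b}y^{-1}$.
\end{proof}

\section{Bijection between Compatible Pairs and Colored Subpaths}\label{sec: bijection}

\subsection{Brown Subpaths}

We first check that the conditions defining $\calF(a)$ are necessary for compatibility.

\begin{lem}\label{lem: critical}
If some $(e,f)$ is critical at $p_i$, then there is a least one $(e_i,f_i)$. The pair consisting of the last $e_i$ horizontal edges before $p_i$ and of $\nu_{i+1},\dots,\nu_{i+f_i}$ is not open-compatible.
\end{lem}
\begin{proof}
Let $(e,f)$ and $(e',f')$ be critical, with $e\leq e'$ and $f\geq f'$. Then $U_i(e,f')$ is contained in both $U_i(e',f')$ and $U_i(e,f)$. So it has at most $bf'$ horizontal and at most $ce$ vertical edges, and $(e,f')$ is critical. This proves the first claim.

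We show that the first and last edges of $U_i(e_i,f_i)$ form a conflict. Suppose that a nonempty proper prefix with $e'$ marked horizontal edges has at least $ce'$ vertical edges. A proper prefix has fewer than $ce_i$ vertical edges, so $e'<e_i$. The prefix is then disjoint from $U_i(e_i-e',f_i)$, which therefore has at most $c(e_i-e')$ vertical edges. This makes $(e_i-e',f_i)$ critical, contrary to minimality. So (C1) holds.

In the same way, a suffix with $f'$ marked vertical edges that violates (C2) would have $f'<f_i$ and would make $(e_i,f_i-f')$ critical.
\end{proof}

\subsection{Wrapping Conflicts}

The elementary vectors are exactly those for which wrapping is irrelevant.

\begin{lem}\label{lem: elementary}
Every open-compatible pair on $\calP(a)$ is compatible if and only if $a$ is elementary. In that case every forbidden set is non-wrapping and split.
\end{lem}
\begin{proof}
By (F1), the first property is equivalent to $L_a(X_1,X_2)=X[a]$. At $q=1$, Lemma~\ref{lem: covariance} reads $L_a(X_1,X_2)=L_{\ta}(X_2,X_3)$. This element is pointed at $a$ in the first cluster and at $\ta$ in the second. Since the greedy basis does not depend on the cluster, the property is preserved by steps in both directions.

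Suppose that $a$ is elementary. By Lemmas~\ref{lem: reduction} and~\ref{lem: mutate forbidden}, and by transposition, we may assume that $a_1\geq ba_2$ or $a_2=1$. In both cases the subpath of every conflict has a single vertical edge, by Lemma~\ref{lem: base} in the first case. Such a subpath does not wrap, and the forbidden sets are split. So on the original path, open-compatible pairs are compatible and all non-wrapping forbidden sets are split. A forbidden set there is not open-compatible, so its only conflict does not wrap.

Now suppose that $a$ is not elementary. We may assume that \eqref{eq: inner} holds and that $a_1,a_2\geq2$. The path begins with $h^kv$ and ends with $hv^m$, where
\[
k=\lceil a_1/a_2\rceil\leq\lceil b/2\rceil,\qquad m=\lceil a_2/a_1\rceil\leq\lceil c/2\rceil .
\]

If $b,c\geq2$, mark only $\eta_{a_1}$ and $\nu_1$. Since $k<a_1$, the edge $\nu_1$ precedes $\eta_{a_1}$, and the pair is open-compatible. The wrapping subpath $[\eta_{a_1},\nu_1]$ is $hv^mh^kv$ with $m<c$ and $k<b$, so it gives a conflict.

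If $b=1$, then \eqref{eq: inner} gives $a_2\geq2a_1$ and $c\geq4$, and the path begins with $hvv$. Mark only $\eta_{a_1}$, $\nu_1$, and $\nu_2$. This pair is again open-compatible. The subpath $[\eta_{a_1},\nu_2]$ is $hv^mhvv$ with $m+1<c$, so it gives a conflict. The case $c=1$ follows by transposition.
\end{proof}

\subsection{Proof of Bijectivity}

\begin{proof}[Proof of Theorem~\ref{thm: bijection}]
The map $\Phi$ is a bijection from the set of all collections onto the set of pairs in which no block has both a marked horizontal edge and a marked vertical edge. Its inverse takes the maximal runs of marked vertical edges as the subpaths $\gamma(i,k)$. Since every $k_j\leq b$, each open-compatible pair is of this form. By Lemma~\ref{lem: critical}, its collection lies in $\calF(a)$. Thus
\[
\Phi(\calF(a))\ \supseteq\ \{\text{open-compatible pairs}\}\ \supseteq\ \{\text{compatible pairs}\}.
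\]
If $a$ is not elementary, the second inclusion is strict by Lemma~\ref{lem: elementary}.

Let $a$ be elementary, and suppose that $\Phi(\beta)$ is incompatible for some $\beta\in\calF(a)$. It displays a forbidden set $K$, which is non-wrapping and split by Lemma~\ref{lem: elementary}. Let $\nu_{i+1}$ be the first edge of $K_2$. No horizontal edge in its block is marked. So $K$ consists of the last $e$ horizontal edges before $p_i$ and of $\nu_{i+1},\dots,\nu_{i+f}$, for some $e,f\geq1$, and $U_K=U_i(e,f)$.

By Theorem~\ref{thm: forbidden}(1), $(e,f)$ is critical at $p_i$, so $e\geq e_i$ and $f\geq f_i$. The edge $\nu_i$ lies on $U_K$ and is not in $K$, so it is unmarked in $\Phi(\beta)$. Hence $\beta$ contains a subpath $\gamma(i,k)$ with $k-i\geq f$. This subpath is brown, but none of the last $e_i$ horizontal edges before $p_i$ is covered. This contradicts $\beta\in\calF(a)$.
\end{proof}

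\begin{proof}[Proof of Theorem~\ref{thm: forbidden}, part (3)]
By Lemma~\ref{lem: elementary}, the number of forbidden sets is $N(a)$, and $X[a]=L_a(X_1,X_2)$. By Lemmas~\ref{lem: mutate forbidden} and~\ref{lem: covariance}, steps preserve both $a_1+a_2-N(a)$ and this element. Up to transposition, two cases remain. If $a$ is imaginary with $a_2=1$, then $a_1<b$ and $N(a)=a_1$. If $a_1\geq ba_2$, then Lemma~\ref{lem: base} gives $N(a)=ba_2$ and $X[a]=X_3^{a_1-ba_2}X_4^{a_2}$. In both cases $N(a)=a_1+a_2-d$.
\end{proof}

\section{Quantization}\label{sec: quantum}

From now on we take $x=qZ_1$ and $y=qZ_2$. The exchange relations give
\begin{equation}\label{eq: variables}
A=q^{-1}Z_3,\qquad (1+A^b)y^{-1}=q^{-1}Z_4 .
\end{equation}

\begin{lem}\label{lem: normalization}
With $g=\gcd(a_1,a_2)$, we have $\Lambda[a]=q^{g}L_a(qZ_1,qZ_2)$.
\end{lem}
\begin{proof}
The four edge values are $q^{-1}$ times $Z^{(-1,0)}$, $Z^{(-1,c)}$, $Z^{(0,-1)}$, and $Z^{(b,-1)}$. We have $Z^{\mu}Z^{\mu'}=q^{\det(\mu,\mu')}Z^{\mu+\mu'}$. So the power of $q$ attached to a pair is $-(a_1+a_2)$ plus a sum of determinants, one for each two edges, taken in the order of the path.

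The empty pair has $\sum_j\lceil ja_1/a_2\rceil=\frac12(a_1a_2+a_1+a_2-g)$ instances of a horizontal edge before a vertical one. Each contributes $1$, and each instance of the opposite order contributes $-1$. So the power for the empty pair is $-g$.

Marking edges changes the determinants as follows. A marked horizontal edge before an unmarked one adds $c$. An unmarked vertical edge before a marked one adds $b$. A marked vertical edge before a marked horizontal edge adds $bc$. The opposite orders add the negatives of these numbers, and nothing else changes. The total change is $\omega(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: quantum}]
Let $\Lambda_m[a]$ be defined as in Definition~\ref{def: weight}, using the cluster $(Z_m,Z_{m+1})$ and the exponents $(r_m,r_{m+1})$. Since $q^2A=qZ_3$ and steps preserve $g$, Lemmas~\ref{lem: covariance} and~\ref{lem: normalization} give
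\begin{equation}\label{eq: shift}
\Lambda_m[a]=\Lambda_{m+1}[\ta]
\end{equation}
whenever the step from $a$ is defined.

We first show that $\Lambda[a]\in\calA_q(b,c)$ for nonzero $a\in\N^2$. If $a$ is imaginary, then \eqref{eq: shift} applies indefinitely in both directions, and (F2) gives the claim. Otherwise we may use \eqref{eq: shift} to reach \eqref{eq: outer}. When $a_1\geq ba_2$, Lemma~\ref{lem: base} and \eqref{eq: variables} express $\Lambda[a]$ as a power of $q$ times a monomial in $Z_3$ and $Z_4$. When $a_2\geq ca_1$, the transposed argument uses the factors $A'=(1+x^b)y^{-1}=q^{-1}Z_0$ and $x^{-1}(1+A'^{\,c})=q^{-1}Z_{-1}$.

The element $\Lambda[a]$ is pointed at $a$ and has coefficients in $\N[q^{\pm1}]$. By Lemma~\ref{lem: elementary}, it specializes to $X[a]$ exactly when $a$ is elementary. Now (F3) and (F4) prove (2).

By (2) and (F3), the family $\{\Lambda[a]\}_{a\in\Z^2}$ consists of the cluster monomials and of the $\Lambda[a]$ with $a$ imaginary. The first set does not depend on the cluster, and neither does the second, by \eqref{eq: shift}. Every member is positive in the initial cluster. For $a\in\N^2$ this holds by definition, and the other members are monomials in $Z_0,\dots,Z_3$. Independence of the cluster then gives universal positivity.

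Finally, let $a$ be imaginary, and expand $\Lambda[a]-Z[a]$ in the basis $\{Z[a']\}$. Order $\Z^2$ by setting $a'\preceq a''$ when $a''-a'\in b\N\times c\N$. If $a'$ is maximal among the indices that occur, then the monomial $Z^{(-a'_1,-a'_2)}$ occurs in $\Lambda[a]-Z[a]$, so $a'\prec a$. Hence all the indices that occur satisfy $a'\prec a$, and they have
\[
\max(a'_1,0)+\max(a'_2,0)<a_1+a_2 .
\]
For all other $a$ we have $\Lambda[a]=Z[a]$. The transition matrix is therefore unitriangular with respect to a grading by $\N$, and the $\Lambda[a]$ form a basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: colored quantum}]
By Theorem~\ref{thm: bijection} and Lemma~\ref{lem: elementary}, the map $\Phi$ identifies $\calF(a)$ with the open-compatible pairs. By Theorem~\ref{thm: quantum}, it remains to check that $\omega(\Phi(\beta))=\omega(\beta)$. We have $\sum_{j=i+1}^{k}(2j-1-a_2)=(k-i)(k+i-a_2)$. Since $\gamma=\gamma(i,k)$ contains no marked horizontal edge, each of its $k-i$ vertical edges contributes $u(\gamma)$ to $n_+-n_-$.
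\end{proof}

\begin{rem}
Outside the elementary range, $\Lambda[a]$ need not be bar-invariant. For $b=c=3$, the only open-compatible pair on $\calP(2,2)$ that is not compatible is $(\{\eta_2\},\{\nu_1\})$. By (F4), we get $\Lambda[2,2]=Z[2,2]+q^3Z^{(1,1)}$.
\end{rem}

\section{Further Directions}\label{sec: further}

When $a$ is not elementary, our results do not give a path formula for the quantum greedy element $Z[a]$ itself. Theorem~\ref{thm: quantum} replaces it by $\Lambda[a]$. Some change is unavoidable for general $(b,c)$, because $Z[a]$ can have negative coefficients. When $b\mid c$ or $c\mid b$, one would like a closed-form correction to $\omega$ that accounts for the wrapping conflicts. We also make no claim about the structure constants of the basis $\{\Lambda[a]\}$.

The bound in Theorem~\ref{thm: forbidden}(4) is unlikely to have the right exponent. By part (2) of that theorem, the numbers of forbidden sets on the subpaths of $\calP(a)$ determine $X[a]$. It would be interesting to find their exact growth rate as a function of the slope, even for the staircase $\calP(n,n)$.

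\end{document}
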